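\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\begin{document}

\title{Binding and Breathing Frequency of Matter-Wave Breathers in a Waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the leading effect of the 1D-3D crossover on matter-wave breathers. An exact sum rule shows that virtual transverse excitations lower the energy of every breather, of any order and any mass ratio, below that of its separated constituent solitons. The difference is proportional to the mean-square atomic current. For two solitons we prove that the resulting force is attractive at every separation. For the breather created by a fourfold interaction quench, we obtain the binding energy in closed form, together with the leading shifts of the breathing frequency due to the radial and axial confinement. The binding suppresses the predicted dissociation of the breather by quantum fluctuations unless $N^3a^2/a_r^2\lesssim7$, where $N$ is the atom number, $a$ the scattering length, and $a_r$ the radial oscillator length.
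\end{abstract}

\maketitle

The focusing nonlinear Schr\"odinger equation (NLSE) in one dimension (1D) has exact solutions in which $N_s$ solitons of different masses overlap and remain at rest \cite{ZS,SY}. The solitons beat at the differences of their chemical potentials, and the composite object is called a breather. Its energy does not depend on the positions of its constituents, so nothing holds it together. Multiplying the nonlinearity of a single soliton by $A^2=N_s^2$ produces a breather with mass ratio $1:3:\dots:2N_s-1$ \cite{SY}.

Breathers have been seen in optical fiber \cite{Mollenauer} and in Bose-Einstein condensates \cite{DiCarli,Luo,Brochier}. Luo \textit{et al.} \cite{Luo} created 2- and 3-soliton breathers in $^7$Li. They measured the 2-soliton frequency $\omega_B$ as a function of the quench ratio, the trap aspect ratio $\lambda=\omega_r/\omega_z$, and $N/N_c$, where $N_c=0.67a_r/|a_f|$, $a_r=\sqrt{\hbar/m\omega_r}$, and $a_f<0$ is the final scattering length. The formula available for comparison was the untrapped 1D result, which for $A^2=4$ reads
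\begin{equation}\label{eq:w0}
\omega_0=\tfrac14k^2\omega_r,\qquad k\equiv N|a_f|/a_r=0.67N/N_c .
\end{equation}
Departures from it were treated numerically, as was collapse \cite{Golde}. A goal of these experiments is to observe the breakup of a breather by quantum fluctuations. The predictions of this effect \cite{Yurovsky,Marchukov} rely on the absence of binding.

The finite width of the waveguide adds an attractive quintic term to the NLSE \cite{Muryshev,Sinha,Mazets}, and such a term is known to hold two solitons together \cite{Buryak,BMA,Yanay}. The closest earlier work is that of Besley, Miller, and Akhmediev \cite{BMA}. They derived Newton's equations for the centers of any number of overlapping solitons. For two solitons they reduced the force to a quadrature, which they studied numerically to find the binding energy and the vibration frequency. Yanay, Khaykovich, and Malomed \cite{Yanay} found in simulations that the quintic term stabilizes the 1:3 breather and raises its frequency, and they estimated its binding energy. To our knowledge, the sign of the binding energy has not been established for arbitrary $N_s$, the frequency shift has not been calculated analytically, and the binding has not been included in the theory of quantum dissociation.

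In this work, we prove a sum rule that fixes the sign of the binding energy for all breathers at once. We show that the force between two solitons never changes sign, and we evaluate the binding energy of the 1:3 breather exactly. We then extend Eq.~(\ref{eq:w0}) to first order in both the 1D-3D crossover and the axial trap, and find the condition under which quantum dissociation survives in a waveguide. The statements about NLSE solutions are exact and are proved in the Supplementary Materials. Their application to a condensate uses first-order perturbation theory.

Eliminating the transverse modes from the 3D Gross-Pitaevskii equation (GPE) adds $-2\ln(4/3)\hbar\omega_ra_f^2n^3$ to the energy per unit length, where $n$ is the axial density. We write $z=\ell x$ and $n=N\rho/M\ell$, where $\rho=|\psi|^2$, $M=\int\rho\,dx$, and $\ell=Ma_r/2k$. Time is measured in units of $2m\ell^2/\hbar$ and energy in units of $N\hbar^2/2Mm\ell^2$. The Hamiltonian is then $H_0+H_1$, with
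\begin{equation}\label{eq:H}
H_0=\int(|\psi_x|^2-\rho^2)\,dx,\qquad H_1=\int(-\kappa\rho^3+wx^2\rho)\,dx,
\end{equation}
where $\kappa=4\ln(4/3)k^2/M^2$ and $w=(m\omega_z\ell^2/\hbar)^2$. The unperturbed equation is
\begin{equation}\label{eq:nlse}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0 .
\end{equation}
Its soliton $\eta\,\mathrm{sech}(\eta x)e^{i\eta^2t}$ has norm $2\eta$ and $\int\rho^3dx=16\eta^5/15$. By a breather we mean any radiation-free solution made of $N_s\ge2$ solitons at rest, with distinct amplitudes $\eta_j$ and arbitrary centers and phases.

Let $J=\mathrm{Im}(\psi^*\psi_x)$, and let an overbar denote the time average. Our central result is that every breather satisfies
\begin{equation}\label{eq:sum}
\overline{\int\rho^3dx}=\frac{16}{15}\sum_{j=1}^{N_s}\eta_j^5+W,\qquad W=4\,\overline{\int J^2dx}>0 .
\end{equation}
The sum is the value for isolated solitons, so $\kappa W$ is the first-order binding energy. In laboratory units it is
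\begin{equation}\label{eq:Eb}
E_b=4\ln(4/3)\,m|a_f|\;\overline{\int j^2dz},
\end{equation}
where $j$ is the axial atomic current. A breather is therefore bound because it breathes. Since $j$ follows from the continuity equation, $E_b$ can be extracted from a sequence of density images. Equation (\ref{eq:sum}) holds whether or not the beat frequencies are commensurate, and it includes the 3-soliton breather of Ref.~\cite{Luo}.

For two solitons with $\eta_1>\eta_2$, define $\sigma=\eta_1+\eta_2$, $\delta=\eta_1-\eta_2$, and $\gamma=\sigma^2-\delta^2$. When their centers are a distance $d$ apart, Eq.~(\ref{eq:sum}) gives
\begin{equation}\label{eq:pair}
W(d)=\frac{\sigma^4\delta^4\gamma^2}{6}\int_{-\infty}^{\infty}
\frac{(\cosh u+\cosh v)\,dx}{\left[(\delta^2\cosh u+\sigma^2\cosh v)^2-\gamma^2\right]^{3/2}},
\end{equation}
with $u=\sigma x$, $v=\delta x+D$, and $D=\gamma d/2\sigma$. For every mass ratio, $W(d)$ decreases strictly to zero as $|d|$ increases. In the absence of an axial trap, the relative coordinate is a particle of mass $\eta_1\eta_2/\sigma$ moving in the potential $-\kappa W(d)$ \cite{BMA}. This potential is thus a single well, centered on the symmetric breather, with no barrier or second minimum.

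The fourfold quench gives $\eta_1=3$, $\eta_2=1$, and $M=8$. In terms of Euler's beta function, let $\beta_1=\frac13B(\frac13,\frac12)=1.402182$ and $\beta_2=\frac13B(\frac23,\frac12)=0.862370$. Then
\begin{equation}\label{eq:W0}
W(0)=\tfrac{64}{3}(2\beta_1+2\beta_2-3)=32.621,\qquad
E_b=2.29\times10^{-3}\,Nk^4\hbar\omega_r .
\end{equation}
Small vibrations of the two centers about $d=0$ have the frequency
\begin{equation}\label{eq:Omega}
\Omega=\omega_0\left[\kappa\left(\tfrac{16}{15}\beta_1+\tfrac{16}{21}\beta_2-\tfrac{12}{35}\right)\right]^{1/2}=0.180\,k\,\omega_0 .
\end{equation}
Equation (\ref{eq:W0}) corrects the estimate of Ref.~\cite{Yanay}. The average of $\frac13\int\rho^3dx$ is $97.6$, whereas the value given there, $39.5$, lies below the bound $86.8$ set by Eq.~(\ref{eq:sum}). (The integrand printed there lacks a factor of 9 in its $\sin^2$ term.) The binding energy in those units is $10.9$ rather than $47.3$.

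We now turn to the breathing frequency. We follow the protocol of Ref.~\cite{Luo}: the condensate starts in its trapped ground state at $a_i=a_f/4$ and is suddenly quenched to $a_f$. The confinement changes the initial state, the mean masses of the two solitons, and their chemical potentials. Including all three effects to first order gives
\begin{equation}\label{eq:freq}
\omega_B=\omega_0\left[1+C_r\,k^2+C_z\,(\omega_z/\omega_0)^2\right],
\end{equation}
with
\begin{align}
C_r&=\frac{\ln(4/3)}{16}\left[\frac{164}{15}-\frac23(\beta_1-\beta_2)+\frac{2\Lambda_1}{\sqrt3}\right]=0.2295,\label{eq:Cr}\\
C_z&=4\pi^2+\frac83\beta_1+\frac{32}{9}\ln2-\frac{4\Lambda_1}{\sqrt3}-4\Lambda_2=39.98 .\label{eq:Cz}
\end{align}
The two remaining constants are defined through $\sin\vartheta=\sqrt3/(1+\cosh y)$, with $0<\vartheta\le\pi/3$:
\begin{equation}\label{eq:Lambda}
\Lambda_1=\int_0^\infty\vartheta\,dy=1.8990,\qquad
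\Lambda_2=-\int_0^\infty\ln\cos^2\frac{\vartheta}{2}\,dy=0.3287 .
\end{equation}
The large value of $C_z$ comes mainly from the compression of the weakly bound initial soliton by the trap.

Both corrections are positive, and they depend on $N$ in opposite ways. Minimizing their sum over $N$ gives a relative shift of $6.1\lambda^{-2/3}$, so a breather within $1\%$ of the 1D frequency requires $\lambda\gtrsim1.5\times10^4$. For $\lambda=265$ and $N=N_c$, the radial and axial shifts are $10\%$ and $4.5\%$. The corresponding measurement \cite{Luo}, made at $A^2=3.6$, gave $\omega_B/2\pi=39.4(6)$~Hz. After multiplication by the 1D factor $16(A-1)/A^4$, Eqs.~(\ref{eq:w0}) and (\ref{eq:freq}) give $37$ and $42$~Hz. The $10\%$ uncertainty in $N/N_c$ is too large to distinguish them.

The binding has a much larger effect on quantum dissociation. In the Bogoliubov approximation, the relative velocity of the two solitons after the quench is a Gaussian variable with variance $v_q^2=0.0429N(2\omega_ra_f)^2$, and their initial separation is only of order $\ell/\sqrt N$ \cite{Marchukov}. Without binding, they reach a separation $\ell$ in a time $\tau=\ell/v_q$. With binding, they must exceed an escape velocity $v_e$, which follows from Eq.~(\ref{eq:W0}) and the reduced mass $3Nm/16$. Their de Broglie wavelength is also of order $\ell/\sqrt N$, so the motion in the well is classical at large $N$. For $\omega_z=0$, the escape probability is therefore
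\begin{equation}\label{eq:escape}
P_{\rm esc}=\mathrm{erfc}\!\left(\frac{v_e}{\sqrt2\,v_q}\right),\qquad
\frac{v_e^2}{v_q^2}=0.142\,Nk^2=0.142\,\frac{N^3a_f^2}{a_r^2}.
\end{equation}
Free dissociation thus requires $Nk^2\lesssim7$, which at large $N$ is far more restrictive than the quasi-1D condition $k\ll1$.

Reference \cite{Marchukov} predicts dissociation in $4.7$~s for 3000 atoms of $^7$Li with $a_f=-4a_0$ and $\omega_r=2\pi\times254$~Hz, where $a_0$ is the Bohr radius. For these parameters $k=0.27$ and $v_e=5.5v_q$, so that $P_{\rm esc}<10^{-7}$. The solitons instead vibrate about each other with a period $2\pi/\Omega=4.6$~s and an rms amplitude $v_q/\Omega\approx6\,\mu$m. The condition $v_e\le v_q$ is met only for $N\lesssim10^3$, where $\tau\gtrsim25$~s. In general, it implies $\tau\gtrsim1.4N^{3/2}/\omega_r$.

In conclusion, the 1D-3D crossover gives every breather a positive binding energy, fixed by its mean-square current. For two solitons the force is attractive at all separations, and for the 1:3 breather the depth of the well, its curvature, and the shift of the breathing frequency are now known analytically.

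For $N_s\ge3$, Eq.~(\ref{eq:sum}) compares the breather with its fully separated constituents. It does not give the cost of removing a single soliton, nor does it describe the resonance among the commensurate frequencies of the 1:3:5 breather. These questions remain open. Experimentally, the vibration at $\Omega$ is excited by the same quantum fluctuations that would split a strictly 1D breather, and it may be the more accessible signature of them.

\newpage
\begin{center}
{\Large Supplementary Materials for}\\
{\Large Binding and Breathing Frequency of Matter-Wave Breathers in a Waveguide}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Error analysis}
Equations (\ref{eq:sum}) and (\ref{eq:pair}), the monotonicity of $W(d)$, and the closed forms derived below involve no approximation. The physical predictions are the leading terms in $\kappa$ and $w$, and we give no bound on the higher orders. Near $N=N_c$ they are only indicative, and at the smallest aspect ratios of Ref.~\cite{Luo} the trap is not a small perturbation. Radiative losses are of second order and are omitted. Equation (\ref{eq:escape}) takes $v_q$ from Ref.~\cite{Marchukov} and applies on the time scale $\Omega^{-1}$ of the averaged equations \cite{BMA}. No simulations were performed. The constants in Eq.~(\ref{eq:Lambda}) were evaluated by the trapezoidal rule with step $0.4$. This rule converges exponentially, because the integrands are even and analytic for $|\mathrm{Im}\,y|<0.74$.

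\subsection*{Effective one-dimensional equation}
Let $\chi_i$ be the axially symmetric transverse oscillator states, with excitation energies $2i\hbar\omega_r$. Their overlaps are $\int\chi_i\chi_0^3\,d^2r=2^{-i}/2\pi a_r^2$, so the mean field couples $\chi_0$ to $\chi_i$ with strength $2^{1-i}\hbar\omega_ran$. The second-order energy per unit length is
\begin{equation}
-n\sum_{i\ge1}\frac{(2^{1-i}\hbar\omega_ran)^2}{2i\hbar\omega_r}=-2\ln(4/3)\,\hbar\omega_ra^2n^3,
\end{equation}
in agreement with Ref.~\cite{Mazets}. (The quintic coefficient quoted in Ref.~\cite{Sinha} is four times the one implied by this result.) Both $|a|n$ and $\omega_B/\omega_r$ are of order $k^2$. Hence the axial and time derivatives of the excited modes, and the free transverse oscillations launched by the quench, affect $\psi$ only at relative order $k^4$.

\subsection*{Sum rule for breathers of arbitrary order}
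We combine the interaction Morawetz identity \cite{PV} with a higher virial identity. Higher conservation laws have been used in a related way to find three-body correlations in the Lieb-Liniger gas \cite{Cheianov}.

Let $\psi$ be a smooth, rapidly decaying solution of Eq.~(\ref{eq:nlse}), and define
\[
K_1=\int|\psi_{xx}|^2,\quad K_2=\int\rho|\psi_x|^2,\quad K_3=\int\rho_x^2,\quad K_4=\int\rho^3,\quad Z=\int x\rho_x|\psi_x|^2 ,
\]
with all integrals taken over $x$. The local conservation laws are $\rho_t=-2J_x$ and $J_t=-T_x$, where $T=2|\psi_x|^2-\frac12\rho_{xx}-\rho^2$. The identity $\rho|\psi_x|^2=J^2+\frac14\rho_x^2$ and integration by parts give
\[
\int J^2=K_2-\tfrac14K_3,\qquad\int\rho T=2K_2+\tfrac12K_3-K_4,\qquad\int x\rho_xT=2Z+\tfrac14K_3+\tfrac13K_4 .
\]
With $\mathcal M(x)=\int_{-\infty}^x\rho$, so that $\mathcal M_t=-2J$, it follows that
\begin{align}
\frac{d}{dt}\int\mathcal MJ&=-2\int J^2+\int\rho T=K_3-K_4,\label{eq:S1}\\
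\frac{d}{dt}\int x\rho J&=\int J^2+\int\rho T+\int x\rho_xT=3K_2+\tfrac12K_3-\tfrac23K_4+2Z .\label{eq:S2}
\end{align}
Next, $f=\psi_x$ obeys $f_t=if_{xx}+G$, with $G=2i(\rho f+\rho_x\psi)$. Here
\[
\mathrm{Im}(f^*G)=2\rho|f|^2+\rho_x^2,\qquad
\mathrm{Im}(G^*f_x)=-\rho(|f|^2)_x-\rho_x\rho_{xx}+2\rho_x|f|^2 ,
\]
and therefore
\begin{equation}\label{eq:S3}
\frac{d}{dt}\int x\,\mathrm{Im}(f^*f_x)=2K_1+\int\left[2x\,\mathrm{Im}(G^*f_x)-\mathrm{Im}(f^*G)\right]=2K_1+6Z .
\end{equation}
The term $Z$ cancels in the combination
\[
\Gamma=\int\left\{\tfrac53\mathcal MJ-\tfrac43x\left[\mathrm{Im}(\psi_x^*\psi_{xx})-3\rho J\right]\right\},
\]
for which Eqs.~(\ref{eq:S1})--(\ref{eq:S3}) give $\dot\Gamma=-\frac83K_1+12K_2+\frac{11}{3}K_3-\frac{13}{3}K_4$. In terms of the fifth conserved quantity of the NLSE, $Q=K_1-6K_2-K_3+2K_4$, this is
\begin{equation}\label{eq:identity}
\int\rho^3=\frac83Q+4\int J^2+\frac{d\Gamma}{dt}.
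\end{equation}
For a breather, the trace formula \cite{ZS,FT} gives $Q=\frac25\sum_j\eta_j^5$. A breather depends on time only through phases on a compact torus, and it decays exponentially with all its derivatives, uniformly in those phases. Hence $\Gamma$ is bounded, and the time average of Eq.~(\ref{eq:identity}) is the equality in Eq.~(\ref{eq:sum}).

It remains to show that $W>0$. The function $\int J^2$ is nonnegative, continuous, and quasi-periodic in time. If its mean is zero, then $J\equiv0$, and so $T_x\equiv0$. Since $\psi$ is analytic in $x$, at any fixed time it then equals a real function $\varphi$ times a constant phase factor. For such a field, $T_x=-\varphi^2(\varphi_{xx}/\varphi+2\varphi^2)_x$. Thus $\varphi_{xx}+2\varphi^3$ is a constant multiple of $\varphi$. The only nonzero decaying solution of this equation is a single soliton, which contradicts $N_s\ge2$.

\subsection*{Interaction of two solitons}
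In the center-of-mass frame, the 2-soliton density is \cite{ZS}
\[
\rho=\partial_x^2\ln F,\qquad F=P+\gamma\cos\phi,\qquad P=\delta^2\cosh u+\sigma^2\cosh v,
\]
where $\dot\phi=\sigma\delta$. The continuity equation gives $J=-\frac12\partial_x\partial_t\ln F=-\sigma\delta\gamma P_x\sin\phi/2F^2$. Let $S=\sqrt{P^2-\gamma^2}$. The average of $\sin^2\phi/F^2$ is $(P/S-1)/\gamma^2$. Differentiating twice in $P$ shows that the average of $\sin^2\phi/F^4$ is $P/2S^5$. Therefore
\begin{equation}\label{eq:Wh}
W=\frac{\sigma^2\delta^2\gamma^2}{2}\int\frac{PP_x^2}{S^5}\,dx=\frac{\sigma^2\delta^2\gamma^2}{6}\int P_{xx}\,h(P)\,dx,\qquad h(P)=S^{-3}.
\end{equation}
This is Eq.~(\ref{eq:pair}), because $P_{xx}=\sigma^2\delta^2(\cosh u+\cosh v)$.

To prove monotonicity, write
\[
\int P_{xx}h(P)\,dx=\int_\gamma^\infty[-h'(p)]\,\Sigma(p)\,dp,\qquad\Sigma(p)=\int_{P<p}P_{xx}\,dx .
\]
Since $-h'>0$, it suffices to show that, for each $p$, $\Sigma$ decreases strictly with $|D|$ until it vanishes. The limit $W\to0$ then follows by monotone convergence.

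The set $P<p$ is an interval in $x$, of half-length $L$. It is a chord, in a fixed direction, of a bounded, strictly convex, centrally symmetric region of the $(u,v)$ plane. Hence $L$ decreases strictly with $|D|$ until the chord disappears. We must show that $\Sigma$ increases with $L$.

Let $(\bar u,\bar v)$ be the midpoint of the chord. Put $s_1=\sinh\sigma L$, $s_2=\sinh\delta L$, $t_1=\tanh\sigma L$, and $t_2=\tanh\delta L$. Equality of $P$ at the two ends requires $\delta^4s_1^2\sinh^2\bar u=\sigma^4s_2^2\sinh^2\bar v\equiv\mu$. With $\mathcal A=(\delta^4s_1^2+\mu)^{1/2}$ and $\mathcal B=(\sigma^4s_2^2+\mu)^{1/2}$, we have
\[
\Sigma=2(\sigma\mathcal A+\delta\mathcal B),\qquad p=\mathcal A/t_1+\mathcal B/t_2 .
\]
The partial derivatives with respect to $L$ and $\mu$ are
\begin{align*}
\tfrac12\Sigma_L&=\frac{\sigma^2\delta^4s_1^2}{t_1\mathcal A}+\frac{\delta^2\sigma^4s_2^2}{t_2\mathcal B},&
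\Sigma_\mu&=\frac{\sigma}{\mathcal A}+\frac{\delta}{\mathcal B},\\
p_L&=\frac{\sigma}{\mathcal A}\left(\delta^4s_1^2-\frac{\mu}{s_1^2}\right)+\frac{\delta}{\mathcal B}\left(\sigma^4s_2^2-\frac{\mu}{s_2^2}\right),&
2p_\mu&=\frac{1}{t_1\mathcal A}+\frac{1}{t_2\mathcal B}.
\end{align*}
At fixed $p$, $d\Sigma/dL$ has the sign of $\Sigma_Lp_\mu-\Sigma_\mu p_L$. In this expression the terms proportional to $\mu$ are nonnegative, and the terms in $\mathcal A^{-2}$ and $\mathcal B^{-2}$ are positive because $t_1,t_2<1$. What remains is
\[
\frac{\sigma^5\delta s_2^2}{\mathcal{AB}}\left[\frac{\nu(1+R^2)}{t_1t_2}-1-\nu^2R^2\right],
\qquad\nu=\frac{\delta}{\sigma}<1,\quad R=\frac{\nu\sinh\zeta}{\sinh\nu\zeta},\quad\zeta=\sigma L .
\]
It is thus enough to prove
\begin{equation}\label{eq:ineq}
(1+R^2)\,\nu\coth\nu\zeta\ge1+\nu^2R^2 .
\end{equation}
If $\nu R^2\ge1$, this follows from $\nu(1+R^2)-1-\nu^2R^2=(1-\nu)(\nu R^2-1)\ge0$.

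Suppose instead that $\nu R^2<1$. The product formula for $\sinh$ and the expansion $\zeta\coth\zeta=1+2\sum_{i\ge1}\zeta^2/(\zeta^2+i^2\pi^2)$ give
\[
R^2\ge1+(1-\nu^2)(\zeta\coth\zeta-1),\qquad\nu\zeta\coth\nu\zeta\ge1+\nu^2(\zeta\coth\zeta-1).
\]
If $\zeta>1+R^2$, the first bound would imply $R^2>1+(1-\nu^2)R^2$, that is, $\nu^2R^2>1$, contrary to assumption. Hence $\zeta\le1+R^2$. The second bound then gives
\[
\nu\coth\nu\zeta\ge\nu^2+\frac{1-\nu^2}{\zeta}\ge\nu^2+\frac{1-\nu^2}{1+R^2},
\]
which is Eq.~(\ref{eq:ineq}). This completes the proof.

\subsection*{Integrals for the 1:3 breather}
Set $\sigma=4$, $\delta=2$, $D=0$, $y=2x$, and $r=1+\cosh y$. Then
\[
P=4(2r^2-3),\qquad S=8r\sqrt{r^2-3},\qquad\cosh u+\cosh v=r(2r-3).
\]
Let $s=1/r$, $q=1-3s^2$, and $Y=\sqrt{(1-2s)q}$, so that $dy=-ds/(s\sqrt{1-2s})$. Denote by $I_n$, $U_n$, and $V_n$ the integrals over $0<s<\frac12$ of $s^n/Y$, $s^n/qY$, and $s^n/q^2Y$. Integrating the derivative of $s^nY$ gives
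\begin{equation}\label{eq:rec}
(6n+9)I_{n+2}-3(n+1)I_{n+1}-(2n+1)I_n+nI_{n-1}=\begin{cases}-1,&n=0,\\0,&n\ge1.\end{cases}
\end{equation}
The derivatives of $Y/q$, $sY/q$, $Y/q^2$, and $sY/q^2$ similarly give
\begin{equation}\label{eq:UV}
\begin{aligned}
2U_0-3U_1&=I_0+1,&\qquad U_0-2U_1&=I_1,\\
6V_0-9V_1&=5U_0+1,&\qquad 3V_0-6V_1&=2U_0-3U_1 .
\end{aligned}
\end{equation}
Together with $s^2=(1-q)/3$, these relations reduce the algebraic integrals in $W$ and its derivatives to $I_0$ and $I_1$.

To evaluate those two, substitute $1-2s=\frac13(1-2\xi+2\sqrt{1-\xi+\xi^2})$ with $0<\xi<\infty$. Then $ds/Y=d\xi/(2\sqrt{1+\xi^3})$, and
\begin{align*}
I_0&=\tfrac16B(\tfrac13,\tfrac16)=\beta_1,\\
I_0-2I_1&=\frac16\int_0^\infty\left[\frac{1-2\xi}{\sqrt{1+\xi^3}}+\frac{2}{\sqrt{1+\xi}}\right]d\xi
=\tfrac1{18}B(\tfrac13,\tfrac16)-\tfrac19B(\tfrac23,-\tfrac16)-\tfrac23 .
\end{align*}
The reflection formula gives $B(\frac13,\frac16)=6\beta_1$ and $B(\frac23,-\frac16)=-6\beta_2$, so $I_1=(\beta_1-\beta_2+1)/3$. The same substitution gives
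\[
\frac{ds}{sY}=\frac{d\xi}{2\xi}\left[\frac{1+\xi}{\sqrt{1+\xi^3}}+\frac{1}{\sqrt{1+\xi}}\right],
\]
with $s\simeq\xi/2$ near zero, from which
\begin{equation}\label{eq:third}
\int_0^\infty(q^{-1/2}-1)\,dy=\beta_1-\tfrac23\ln2 .
\end{equation}

Equation (\ref{eq:pair}) now becomes
\[
W(0)=192\int_0^{1/2}\frac{(2-3s)s^3}{qY}\,ds=\tfrac{64}{3}(4I_0-6I_1-1),
\]
which is Eq.~(\ref{eq:W0}).

For the curvature, differentiate Eq.~(\ref{eq:Wh}) and integrate by parts:
\[
\partial_DW=-\frac{\sigma^5\delta^4\gamma^2}{6}\int h'(P)\,\mathcal N\,dx,\qquad
\mathcal N=\delta\sinh u\cosh v-\sigma\cosh u\sinh v .
\]
At $D=0$ we have $\mathcal N=-4\sinh^3y$, $\partial_D\mathcal N=-4\cosh^3y$, and $\partial_DP=P_x/2r$. A second differentiation and integration by parts give
\[
\partial_D^2W=-576\int_0^\infty\frac{(2r^2-3)(r^3-5r^2+8r-3)}{r^5(r^2-3)^{5/2}}\,dy
=-576\,\frac{192I_0-240I_1+44}{2835}=-38.610 .
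\]
Since $D=3d/2$ and the reduced mass is $3/4$, $\Omega^2=3\kappa|\partial_D^2W|$. In these units $\omega_0=8$, which yields Eq.~(\ref{eq:Omega}).

The frequency shift requires the derivative of $W(0)$ with respect to $\delta$ at fixed $\sigma$. Differentiating Eq.~(\ref{eq:pair}) gives
\[
\partial_\delta W=\frac43W+96\int_0^\infty y\sinh y\;g(r)\,dy-576\int_0^\infty\frac{(2r-3)(r^3-2r^2-r+3)}{r^3(r^2-3)^{5/2}}\,dy ,
\]
where $g=(-11r^3+18r^2+15r-27)/[r^4(r^2-3)^{5/2}]$. The last integral equals $(18I_0-30I_1+1)/135$. Integration by parts turns the first into $\int_0^\infty\Phi\,dy$, where
\[
\Phi=\int_r^\infty g\,dr=\frac{3s^6-2s^5}{q^{3/2}}-\frac{s}{9\sqrt q}-\frac{s\sqrt q}{18}+\frac{\vartheta}{6\sqrt3}.
\]
By Eqs.~(\ref{eq:rec}) and (\ref{eq:UV}), $\int_0^\infty\Phi\,dy=(16I_0-105I_1-43)/270+\Lambda_1/(6\sqrt3)$. Collecting terms,
\begin{equation}\label{eq:dW}
\partial_\delta W=16\beta_1+\tfrac{80}{3}\beta_2-\tfrac{224}{3}+\tfrac{16}{\sqrt3}\Lambda_1=-11.693 .
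\end{equation}

Finally, the trap enters through $X=\overline{\int x^2\rho\,dx}$. The average of $\ln F$ is $\ln[(P+S)/2]$, so two integrations by parts give, for any $\delta$,
\[
X=4\int_0^\infty\left[\ln\frac{P+S}{\delta^2}-\sigma x\right]dx .
\]
At $\delta=2$ we have $P+S=16r^2\cos^4(\vartheta/2)$ and $\ln2r-y=2\ln(1+e^{-y})$. Hence
\begin{align}
X&=\tfrac23\pi^2-4\Lambda_2,\label{eq:X}\\
\partial_\delta X&=2\int_0^\infty\left[\frac{4r/3-2}{\sqrt{r^2-3}}-\frac43+\frac{y\sinh y}{r\sqrt{r^2-3}}\right]dy
=-\tfrac43\beta_1-\tfrac{16}{9}\ln2+\tfrac{2}{\sqrt3}\Lambda_1 .\label{eq:dX}
\end{align}
The last step uses Eq.~(\ref{eq:third}), $\int_0^\infty dy/\sqrt{r^2-3}=I_0$, and $\int_r^\infty dr/(r\sqrt{r^2-3})=\vartheta/\sqrt3$.

\subsection*{Shift of the breathing frequency}
We use perturbation theory in the canonical variables of the inverse scattering transform \cite{FT,KM}, in which each soliton norm $2\eta_j$ is conjugate to that soliton's phase. Parity keeps both solitons at rest at the origin. The radiation amplitude is of first order in $\kappa$ and $w$, and it enters $M$ and $H_0$ only quadratically. To first order, therefore, $\sigma=M/2=4$ is constant and
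\[
\dot\delta=\partial_\phi H,\qquad\dot\phi=-\partial_\delta H,\qquad
H=-\tfrac16\sigma^3-\tfrac12\sigma\delta^2+H_1(\delta,\phi),
\]
where $H_1$ is evaluated on the exact 2-soliton solution. The breathing frequency is the mean of $\dot\phi$, namely $\omega_B=4\bar\delta-\partial_\delta\bar H_1$. By Eq.~(\ref{eq:sum}),
\begin{equation}\label{eq:H1}
\bar H_1=-\kappa\left[\tfrac{16}{15}(\eta_1^5+\eta_2^5)+W\right]+wX,\qquad\eta_{1,2}=\tfrac12(\sigma\pm\delta).
\end{equation}
Let $\Delta E$ be the first-order change of the total energy after the quench. Energy conservation gives $-8(\bar\delta-2)+\bar H_1=\Delta E$, so
\begin{equation}\label{eq:shift}
\omega_B-8=\tfrac12(\bar H_1-\Delta E)-\partial_\delta\bar H_1 .
\end{equation}

Before the quench, the energy density is $|\psi_x|^2-c\rho^2-\kappa_i\rho^3+wx^2\rho$, with $c=1/4$ and $\kappa_i=\kappa/16$. The unperturbed ground state is $2\,\mathrm{sech}\,x$. For this state $R_i\equiv\int\rho^3=1024/15$ and $X_i\equiv\int x^2\rho=2\pi^2/3$, and at fixed norm these scale as $c^2$ and $c^{-2}$. The Hellmann-Feynman theorem then gives the first-order change
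\[
\Delta\int\rho^2=-\partial_c(-\kappa_iR_i+wX_i)=\tfrac12\kappa R_i+8wX_i .
\]
The functional $\int(|\psi_x|^2-c\rho^2)$ is stationary at the ground state, and it differs from $H_0$ by $\frac34\int\rho^2$. Therefore
\[
\Delta E=-\kappa R_i+wX_i-\tfrac34\,\Delta\!\int\rho^2=-\tfrac{1408}{15}\kappa-\tfrac{10}{3}\pi^2w .
\]
The single-soliton term in the bracket of Eq.~(\ref{eq:H1}) equals $3904/15$, and its derivative with respect to $\delta$ is $640/3$. Equation (\ref{eq:shift}) becomes
\[
\omega_B-8=\kappa\left(\tfrac{1952}{15}-\tfrac12W+\partial_\delta W\right)+w\left(\tfrac53\pi^2+\tfrac12X-\partial_\delta X\right).
\]
Inserting Eqs.~(\ref{eq:W0}) and (\ref{eq:dW})--(\ref{eq:dX}), with $\kappa=\ln(4/3)k^2/16$ and $w=16(\omega_z/\omega_0)^2$, gives Eqs.~(\ref{eq:freq})--(\ref{eq:Cz}).

\end{document}
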